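\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slot}{slot}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\title{An EPTAS for Minimum Linear Arrangement\\ on Interval and Cocomparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum Linear Arrangement asks for a numbering of the vertices of a graph that minimizes the total length of the edges. Cohen, Fomin, Heggernes, Kratsch, and Kucherov [MFCS 2006] proved that it is NP-hard on interval graphs and gave a $2$-approximation, which to our knowledge has remained the best ratio for this class. We obtain the ratio $1+\eps$, for every $\eps>0$, by a deterministic algorithm with running time $f(\eps)\cdot n^{O(1)}$. The algorithm works on all cocomparability graphs, and hence also on permutation graphs. A fully polynomial scheme would imply $\mathrm P=\mathrm{NP}$.

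We start from the idea behind the recent Max-Cut scheme of Ahmadzadeh and Alimi: in rank coordinates length is paid for by degree, so that every part of the line can be treated at its own scale. Vertices whose degree exceeds the local scale are placed at the median of their neighbors. For the other vertices we prove that an optimal arrangement can be unfolded, at small cost, so that it follows the line up to local rearrangements. These rearrangements are dense problems.

The situation on chordal graphs is different. Already on split graphs, the problem is as hard to approximate as on arbitrary cubic graphs, up to a constant factor.
\end{abstract}

\section{Introduction}

An \emph{arrangement} of an $n$-vertex graph $G=(V,E)$ is a bijection $\varphi\colon V\to\{1,\dots,n\}$. Its cost is
\[
\cost_G(\varphi)=\sum_{uv\in E}|\varphi(u)-\varphi(v)|,
\]
and Minimum Linear Arrangement (MinLA) asks for an arrangement of the least cost $\la(G)$. It is one of the original NP-hard graph layout problems~\cite{GJS76}; see~\cite{DPS02} for a survey. General graphs admit the ratio $O(\sqrt{\log n}\log\log n)$~\cite{CHKR10,FL07}, and every constant ratio is hard under the Small Set Expansion Hypothesis~\cite{RST12}. The problem is polynomial on trees~\cite{Shi79} and has an approximation scheme on dense graphs~\cite{AFK02}.

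Interval graphs come with a linear order, and on proper interval graphs this order is an optimal arrangement (see~\cite{Saf06}). For general interval graphs, Safro showed that it is within a factor of $4$ of the optimum~\cite{Saf06}. Cohen, Fomin, Heggernes, Kratsch, and Kucherov~\cite{CFHKK06} gave a $2$-approximation, and they proved that the problem is NP-hard on interval graphs and on permutation graphs. To our knowledge the factor $2$ has not been improved in the twenty years since, and the existence of an approximation scheme was open for both classes. We show that both have one.

\subsection{Results}

An order of the vertices is \emph{umbrella-free} if, whenever $u<v<w$ and $uw$ is an edge, $v$ is adjacent to $u$ or to $w$. The graphs that have such an order are the \emph{cocomparability graphs}, the complements of the comparability graphs of partial orders. They include interval, permutation, and trapezoid graphs. An umbrella-free order of a cocomparability graph can be found in polynomial time~\cite{MS99}; for an interval graph, sort the intervals by their left endpoints.

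\begin{theorem}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm that, given an unweighted $n$-vertex cocomparability graph $G$ and $\eps\in(0,1)$, finds an arrangement of cost at most $(1+\eps)\la(G)$ in time $f(\eps)\cdot n^{O(1)}$. The exponent of $n$ does not depend on $\eps$.
\end{theorem}

Thus MinLA has an efficient polynomial-time approximation scheme (EPTAS) on these graphs. The optimum is an integer below $n^3$, so by~\cite{CFHKK06} the running time cannot be polynomial in both $n$ and $1/\eps$ unless $\mathrm P=\mathrm{NP}$. Our function $f$ is far from practical: the proof gives a tower of four exponentials with $O(\eps^{-1}\log(2/\eps))$ on top.

The main step is a statement about the shape of good arrangements. An optimal arrangement need not follow the umbrella-free order, but deviations over long distances gain almost nothing.

\begin{theorem}\label{thm:structure}
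For every $\eps\in(0,1)$ there is $\Lambda=2^{O(\eps^{-1}\log(2/\eps))}$ with the following property. Let $G$ have maximum degree $\Delta$, and let $1,\dots,n$ be any umbrella-free order of its vertices. Then some arrangement $\psi$ of cost at most $(1+\eps)\la(G)$ satisfies $|\psi(v)-v|\le\Lambda\Delta$ for all $v$.
\end{theorem}

We prove a stronger form, in which $\Delta$ is replaced by any slowly varying upper bound on the degrees (Proposition~\ref{prop:chain}). The algorithm needs this form.

Our last result concerns the other standard generalization of interval graphs, the chordal graphs. They contain the \emph{split graphs}, whose vertices can be partitioned into a clique and an independent set.

\begin{theorem}\label{thm:hard}
A polynomial-time $\alpha$-approximation for MinLA on split graphs yields a polynomial-time $38\alpha$-approximation on cubic graphs.
\end{theorem}

A recent preprint of Bonnet~\cite{Bon26} reports constant-factor NP-hardness of MinLA on cubic graphs. By Theorem~\ref{thm:hard}, hardness of every constant factor on cubic graphs carries over to split graphs, and hence to chordal graphs. None of our proofs depends on~\cite{Bon26}. Table~\ref{tab} compares the classes.

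\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Class & Earlier ratio & This paper & Hardness\\
\midrule
split & $O(\sqrt{\log n}\log\log n)$ & & as cubic graphs (Theorem~\ref{thm:hard})\\
cocomparability & $8$ (see Lemma~\ref{lem:degree}) & EPTAS & NP-hard~\cite{CFHKK06}\\
permutation & $8$ (see Lemma~\ref{lem:degree}) & EPTAS & NP-hard~\cite{CFHKK06}\\
interval & $2$~\cite{CFHKK06} & EPTAS & NP-hard~\cite{CFHKK06}\\
proper interval & exact~\cite{Saf06} & & \\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximability of MinLA.}\label{tab}
\end{table}

\subsection{Why known techniques do not suffice}

\emph{Density.} The methods of~\cite{AFK02,FK99} have additive error $\eps n^3$, whereas the optimum on a connected interval graph can be as small as $n-1$.

\emph{Edge deletion.} Ahmadzadeh and Alimi~\cite{AA26} showed that deleting an $\eps$-fraction of the edges of an interval graph suffices to bound its clique-width. Independently, DeHaan and Lee~\cite{DL26} proved this for rank-width. Both papers derive approximation schemes for Max-Cut. For MinLA, a small fraction of the edges may carry nearly all of the cost: consider a path on $n$ vertices next to a star with $\eps n$ leaves. Moreover, a deleted edge can be arbitrarily long in the arrangement that we compute.

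\emph{Shifting.} It is tempting to cut the line into long pieces, as in~\cite{HM85,EJS05}, and to arrange each piece optimally. But if $t$ edges leave a piece with $\ell$ vertices, they may have to travel across the whole piece. This costs $t\ell$, which can be a constant fraction of the cost of the piece however large $\ell$ is. We can instead charge each piece for its outgoing edges, by pulling them to its left and right ends. Then we must prove that an arrangement which folds the line cannot do substantially better.

We take from~\cite{AA26} the method rather than the theorem. Its three principles are that length in rank coordinates is bounded by degree, that objects are treated at their own scale in a hierarchy chosen by averaging, and that long intervals do not notice what happens inside small cells. To these we add a rerouting lemma and an uncrossing argument, which together control folding.

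\subsection{Further related work}

The lower bound on $\la(G)$ in terms of degrees is standard~\cite{Pet03}. A separation of the vertices of an interval graph into small and large ones, relative to a local scale, appears in the Max-Cut algorithm of Ahn, DeHaan, Kim, and Lee~\cite{ADKL25}. Our choice of the scale is a stopping-time construction in the style of Calder\'on and Zygmund. Rerouting through portals goes back to Arora~\cite{Aro98}; our portals are random vertices and occur only in the analysis. Minimum cuts were already used to study linear arrangements by Adolphson and Hu~\cite{AH73}. The algorithm for a single cell is a variant of the dense schemes of~\cite{AFK02,FK99}.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:hubs} reduces the problem to graphs with slowly varying degree bounds. Section~\ref{sec:unfold} proves Theorem~\ref{thm:structure}, and Section~\ref{sec:scheme} proves Theorem~\ref{thm:main}. Section~\ref{sec:hard}, which can be read on its own, proves Theorem~\ref{thm:hard}.

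\section{Technical overview}\label{sec:overview}

Let $Z$ be the sum of the squared degrees. The umbrella-free order costs at most $Z$, and every arrangement costs at least $Z/8$. We can therefore afford an additive error of $\eps Z$.

\subsection{Long intervals go to their medians}

The edges at a vertex of degree $d$ have total length at least $d^2/4$. This is nearly attained if the neighbors are consecutive and the vertex sits among them in the middle. In an umbrella-free order, the low-degree neighbors of a high-degree vertex are almost consecutive. So if high-degree vertices are rare, they can all nearly attain this bound at once. We construct a slowly varying \emph{scale} $s$ such that the vertices with $\deg(v)>s(v)$, the \emph{hubs}, are rare everywhere, while $\sum_v s(v)^2=O_\eps(Z)$. Hubs of all sizes can then be removed together and put back at the end.

\subsection{Portals and unfolding}

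In the remaining graph, choose random \emph{portals} at distances much larger than $s$, and reroute each edge through the portals between its endpoints. Such a portal is adjacent to one of the endpoints. The detour is therefore paid for by an existing edge, and the cost of an optimal arrangement barely increases. After rerouting, a cut pays at least a local minimum cut for every two consecutive portals that it separates.

We now take minimum cuts in well-separated windows of the line. They form a chain, which divides the vertices into \emph{cells}. We list the cells from left to right and order each as in the optimum or in reverse. By submodularity, a typical vertex loses only the difference between the minimum cuts in a window and in a much larger window. These differences telescope over the window sizes, so they are small for some size.

\subsection{Solving a cell}

Once the chain is fixed, the cells are independent problems. A cell has $O_\eps(s)$ vertices, and weak regularity solves it with additive error $\delta$ times the cube of this number. The errors sum to $O_\eps(\delta)\sum_vs(v)^2$, which is at most $\eps Z$ for small $\delta$.

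\section{Preliminaries}\label{sec:prelim}

For a set $X$ of vertices of a multigraph, $\partial(X)$ is the number of edges with exactly one endpoint in $X$. This function is invariant under complementation, and it is submodular:
\[
\partial(X\cap Y)+\partial(X\cup Y)\le\partial(X)+\partial(Y).
\]
The cost of an arrangement is the sum of $\partial$ over its prefixes.

We identify the vertices of a cocomparability graph with their ranks in a fixed umbrella-free order. Induced subgraphs inherit such an order. For an interval $I$ of ranks, $I^-$ is the set of vertices before $I$. We write $Z(G)=\sum_v\deg_G(v)^2$. The following is our counterpart of the rank-length bound in~\cite{AA26}.

\begin{lemma}\label{lem:degree}
Every edge $uw$ satisfies $|u-w|\le\deg(u)+\deg(w)$. The umbrella-free order costs at most $Z(G)$, and $Z(G)\le8\la(G)$.
\end{lemma}

\begin{proof}
Each of the $|u-w|-1$ vertices between $u$ and $w$ is adjacent to one of them. This gives the first claim, and summing over the edges gives the second. In any arrangement, the distances from one vertex to $k$ others sum to at least $1+1+2+2+\dots\ge k^2/4$. Apply this to every vertex and its neighbors; each edge is counted twice.
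\end{proof}

Throughout, $K\ge16$ is an integer, eventually $\Theta(1/\eps)$, and
\[
\Lambda=12K^{2K+1},\qquad J=K\Lambda^2 .
\]
The constants in $O(\cdot)$ are absolute. An algorithm is \emph{efficient} if it runs in time $g(K)\cdot n^{O(1)}$ for a computable $g$.

A \emph{scale function} for a graph $H$ with an umbrella-free order is a map $s\colon V(H)\to[1,\infty)$ such that $\deg_H(v)\le s(v)$ for all $v$, and
\begin{equation}\label{eq:slow}
|x-y|\le2\Lambda s(x)\quad\Longrightarrow\quad s(x)/2\le s(y)\le2s(x).
\end{equation}
Here distances refer to ranks in $H$. An arrangement $\psi$ of $H$ is \emph{local} if it moves every vertex $v$ by at most $\Lambda s(v)$ from its rank.

\section{The local scale and the hubs}\label{sec:hubs}

In this section $G$ has vertex set $V=\{1,\dots,n\}$ and no isolated vertices. Write $d(v)=\deg_G(v)$ and $Z=Z(G)$, so that $n\le Z$.

\subsection{Choosing the scale}

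Given a function $s$, call $v$ a \emph{hub} if $d(v)>s(v)$, and \emph{low} otherwise.

\begin{lemma}\label{lem:scale}
There is a function $s\colon\mathbb Z\to[1,\infty)$, efficiently computable on $V$, such that:
\begin{enumerate}
\item[(a)] $|s(x)-s(y)|\le|x-y|/J$ for all $x,y$;
\item[(b)] $\sum_{v\in V}s(v)^2\le\Gamma Z$, where $\Gamma=5KJ\cdot8^{J+2}$;
\item[(c)] $\sum_{v\text{ hub}}s(v)d(v)\le2Z/J$;
\item[(d)] every interval $Y$ of integers contains at most $(|Y|+\max_Ys)/K$ hubs.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{dyadic interval} is a set $\{a2^k+1,\dots,(a+1)2^k\}$ with $a\in\mathbb Z$ and $k\ge0$. A dyadic interval $I$ is \emph{heavy} if it contains at least $|I|/K$ vertices of degree at least $|I|$. Put $\beta=1/(J2^{J+2})$ and
\[
s_0(x)=\max\Bigl\{1,\ \max_{I\text{ heavy}}\bigl(|I|-\beta\dist(x,I)\bigr)\Bigr\}.
\]
This function is bounded and $\beta$-Lipschitz. We take $s=2^\theta s_0$ for some $\theta\in\{3,\dots,J+2\}$, which gives (a).

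(b) A heavy interval $I$ contributes a positive term at no more than $3|I|/\beta$ integers. Moreover,
\[
\sum_{I\text{ heavy}}|I|^3\le K\sum_{v\in V}\ \sum_{\substack{I\ni v\text{ dyadic}\\|I|\le d(v)}}|I|^2\le\tfrac43KZ .
\]
Hence $\sum_vs_0(v)^2\le n+4KZ/\beta\le5KZ/\beta$. Multiplying by $4^{J+2}$ gives (b).

(c) For a fixed $v$, the values $2^\theta s_0(v)$ that are smaller than $d(v)$ sum to at most $2d(v)$. So the average of the sum in (c) over the $J$ choices of $\theta$ is at most $2Z/J$. We choose the best $\theta$.

(d) Partition $\mathbb Z$ into the maximal dyadic intervals $I$ with $|I|\le4\min_Is_0$. The parent of such an $I$ contains a point $y$ with $s_0(y)<|I|/2$. Thus $s_0(x)<|I|/2+2\beta|I|<|I|$ for $x\in I$, and so $I$ is not heavy. Every hub $v\in I$ has $d(v)>8s_0(v)\ge|I|$. Therefore $I$ contains fewer than $|I|/K$ hubs. The parts that meet $Y$ have total length at most $|Y|+8\max_Ys_0\le|Y|+\max_Ys$.
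\end{proof}

\subsection{Removing the hubs}

Fix $s$ as in Lemma~\ref{lem:scale}, and let $H$ be the subgraph induced by the low vertices. For $x\in V$, let $\rk(x)$ be the number of low vertices that are at most $x$. For a low vertex this is its rank in $H$. Clearly $|\rk(x)-\rk(y)|\le|x-y|$.

\begin{lemma}\label{lem:rank}
For all $x,y\in V$ we have $|x-y|\le2|\rk(x)-\rk(y)|+s(x)$. The restriction of $s$ to the low vertices is a scale function for $H$.
\end{lemma}

\begin{proof}
Let $\ell=|x-y|$. Of the $\ell$ vertices in $(\min\{x,y\},\max\{x,y\}]$, exactly $|\rk(x)-\rk(y)|$ are low. By Lemma~\ref{lem:scale}(a,d), at most $(2\ell+s(x))/K$ are hubs. Solving for $\ell$ gives the first claim. If $|\rk(x)-\rk(y)|\le2\Lambda s(x)$, then $|x-y|\le5\Lambda s(x)$, and so $|s(x)-s(y)|\le5\Lambda s(x)/J\le s(x)/2$. This is~\eqref{eq:slow}. The degree condition holds by the definition of low vertices.
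\end{proof}

For a hub $v$, define
\[
\sigma(v)=s(v)+3d(v)/J\qquad\text{and}\qquad R(v)=d(v)+\Lambda\sigma(v).
\]
Then $\sigma(v)\le2d(v)$, and $s(x)\le\sigma(v)$ whenever $|x-v|\le3d(v)$. Lemma~\ref{lem:scale}(c) gives $\sum_{v\text{ hub}}d(v)\sigma(v)\le5Z/J$. Since $J=K\Lambda^2$, it follows that
\begin{equation}\label{eq:hubsums}
\sum_{v\text{ hub}}\Lambda\,d(v)\sigma(v)=O(Z/K)\qquad\text{and}\qquad\sum_{v\text{ hub}}R(v)^2=O(Z).
\end{equation}

\begin{lemma}\label{lem:nbrs}
Let $v$ be a hub.
\begin{enumerate}
\item[(a)] If a neighbor $u$ of $v$ is low or has $d(u)\le d(v)$, then $|u-v|\le3d(v)$.
\item[(b)] Some low vertex lies within distance $d(v)$ of $v$.
\item[(c)] At most $2\sigma(v)$ low vertices between the first and the last low neighbor of $v$ are not adjacent to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u$ is low, then $d(u)\le s(u)\le d(v)+|u-v|/J$. So in both cases Lemma~\ref{lem:degree} gives $|u-v|\le2d(v)+|u-v|/J$.

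(b) Take an interval of $d(v)+1\le n$ vertices that contains $v$. By Lemma~\ref{lem:scale}(d), at most $(3d(v)+1)/K$ of them are hubs.

(c) Let $u_1$ and $u_2$ be the first and the last low neighbor, and let $x$ be a non-neighbor between them. If $x>v$, then $v<x<u_2$, so $x$ is adjacent to $u_2$. If $x<v$, it is adjacent to $u_1$. Finally, $d(u_j)\le s(u_j)\le\sigma(v)$ by (a).
\end{proof}

\subsection{Putting the hubs back}

\begin{proposition}\label{prop:hubs}
From a local arrangement $\psi$ of $H$ one can compute, in polynomial time, an arrangement of $G$ of cost at most
\[
\la(G)+\bigl(\cost_H(\psi)-\la(H)\bigr)+O(Z/K).
\]
\end{proposition}

\begin{proof}
Let $k(v)$ be the number of low neighbors of a hub $v$. Restricting an arrangement to $H$ lengthens no edge, and the edges from a hub $v$ to low vertices have total length at least $k(v)^2/4$. Hence
\begin{equation}\label{eq:lower}
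\la(G)\ge\la(H)+\sum_{v\text{ hub}}k(v)^2/4 .
\end{equation}

For a hub $v$, let $y(v)$ be a median of its low neighbors in the umbrella-free order. If it has none, let $y(v)$ be the vertex from Lemma~\ref{lem:nbrs}(b). In both cases $|y(v)-v|\le3d(v)$. Put $\slot(v)=\rk(y(v))$ for hubs and $\slot(u)=\psi(u)$ for low vertices. Sort all vertices by slot, putting the low vertex first within each slot.

The \emph{range} of an edge is the closed interval between the slots of its endpoints. The length of the edge in the new arrangement is at most the length of its range plus the number of hubs whose slots lie in its range. We bound these contributions for three kinds of terms.

\emph{Edges of $H$.} Their ranges have total length $\cost_H(\psi)$. Fix a hub $z$, let $y=y(z)$, and consider an edge $uw$ of $H$ whose range contains $\slot(z)=\rk(y)$. Say $s(u)\ge s(w)$. By Lemma~\ref{lem:degree} and locality, both ends of the range are within $(\Lambda+2)s(u)$ of $\rk(u)$, and hence so is $\rk(y)$. By~\eqref{eq:slow}, $s(u)\le2s(y)\le2\sigma(z)$. This leaves $O(\Lambda\sigma(z))$ choices for $u$, each of degree at most $2\sigma(z)$. So $z$ lies in $O(\Lambda\sigma(z)^2)$ such ranges. By~\eqref{eq:hubsums}, the sum over all hubs is $O(Z/K)$.

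\emph{Ranges of edges between a hub $v$ and low vertices.} By Lemma~\ref{lem:nbrs}(c), the distances $|\rk(u)-\slot(v)|$ over the low neighbors $u$ of $v$ sum to at most $k(v)^2/4+2k(v)\sigma(v)$. Replacing $\rk(u)$ by $\psi(u)$ adds at most $\Lambda\sigma(v)$ for each $u$. By~\eqref{eq:hubsums}, these ranges have total length at most $\sum_vk(v)^2/4+O(Z/K)$.

\emph{Terms that involve two hubs.} Call hubs $v,z$, possibly equal, \emph{close} if $|v-z|\le19\max\{R(v),R(z)\}$. By Lemma~\ref{lem:scale}(a,d), only $O(R(v)/K)$ hubs lie within distance $19R(v)$ of $v$. Charging each close pair to its member with the larger value of $R$, we obtain from~\eqref{eq:hubsums} that
\begin{equation}\label{eq:close}
\sum_{v,z\text{ close}}\max\{R(v),R(z)\}=O(Z/K).
\end{equation}
Adjacent hubs $v,z$ are close by Lemma~\ref{lem:nbrs}(a), and the range of their edge has length at most $9\max\{d(v),d(z)\}$. So these ranges have total length $O(Z/K)$.

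It remains to count the hubs in the ranges of edges outside $H$. Assign each such edge to a hub endpoint, one of larger degree if there are two. The range of an edge assigned to $v$ lies within $6R(v)$ of $\rk(v)$. If it contains $\slot(z)$, then $|\rk(z)-\rk(v)|\le6R(v)+3d(z)$, so $v$ and $z$ are close by Lemma~\ref{lem:rank}. At most $d(v)\le R(v)$ edges are assigned to $v$. By~\eqref{eq:close}, the count is $O(Z/K)$.

The total cost is thus at most $\cost_H(\psi)+\sum_vk(v)^2/4+O(Z/K)$, and~\eqref{eq:lower} completes the proof.
\end{proof}

\section{Unfolding an optimal arrangement}\label{sec:unfold}

In this section $H$ is any graph with an umbrella-free order and a scale function $s$. Vertices are identified with their ranks in $H$, and $\partial$ refers to $H$.

A \emph{chain} is a sequence $\emptyset=T_0\subseteq T_1\subseteq\dots\subseteq T_m=V(H)$. Its \emph{cells} are the sets $T_j\setminus T_{j-1}$. An arrangement \emph{respects} the chain if every $T_j$ is one of its prefixes.

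\begin{proposition}\label{prop:chain}
One can efficiently compute $K^2$ chains with the following properties.
\begin{enumerate}
\item[(a)] For every nonempty cell $C=T'\setminus T$ of these chains, there is an interval $I$ with $I^-\subseteq T\subseteq T'\subseteq I^-\cup I$ and $|I|\le\Lambda s(v)$ for all $v\in C$. In particular, every arrangement that respects one of the chains is local.
\item[(b)] One of the chains is respected by an arrangement of cost at most $\la(H)+O(Z(H)/K)$.
\end{enumerate}
\end{proposition}

\subsection{Windows and minimum cuts}

Divide the order from left to right into \emph{base windows}; a window that starts at $x$ has $\lceil Ks(x)\rceil$ vertices. Append isolated vertices, with the same value of $s$ as the last vertex, until all base windows are complete and their number is a multiple of $K^{2K}$. This preserves $\la(H)$, $Z(H)$, the umbrella-free property, and~\eqref{eq:slow}. Deleting the added vertices from the chains preserves (a) and (b), so we may work with the padded graph.

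By~\eqref{eq:slow}, the base window containing $v$ has at least $Ks(v)/2$ vertices. Now consider up to $3K^{2K}$ consecutive base windows, the first starting at $x$. By induction, all their vertices are within $\Lambda s(x)$ of $x$, and each of these windows has between $Ks(x)/2$ and $4Ks(x)$ vertices. In particular, their sizes differ by a factor of at most $8$.

For $0\le i\le K$, group the base windows into \emph{windows of level $i$}, each consisting of $K^{2i}$ consecutive base windows. For a window $U$, let
\[
t(U)=\min\{\partial(X):\ U^-\subseteq X\subseteq U^-\cup U\},
\]
and fix a minimizer $T_U$. It is found by one minimum cut computation. If $U\subseteq B$, then $t(B)\le t(U)$. Also $t(U)\le\partial(\{1,\dots,x\})$ for every $x\in U$. With $\Phi_i=\sum_{U\text{ of level }i}|U|\,t(U)$, Lemma~\ref{lem:degree} therefore gives
\begin{equation}\label{eq:phi}
Z(H)\ge\Phi_0\ge\Phi_1\ge\dots\ge\Phi_K\ge0 .
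\end{equation}

For $i,r\in\{0,\dots,K-1\}$, call a window of level $i$ \emph{selected} if its index, counted from the left, is $r$ modulo $K$. The sets $T_U$ of the selected windows are nested. Together with $\emptyset$ and $V(H)$, they form the chain with parameters $(i,r)$.

For each cell, take $I$ to be the union of the windows of level $i$ from the selected window on its left to the one on its right, or to the end of the order if there is none. These are at most $K+1$ windows, and hence at most $K^{2K}$ base windows. If $I$ starts at $x$, then $|I|\le4K^{2K+1}s(x)\le\Lambda s(v)$ for all $v\in I$. This proves Proposition~\ref{prop:chain}(a).

\subsection{Portals}

Fix $(i,r)$ and an optimal arrangement $\varphi$ of $H$. In every unselected window of level $i$, choose one vertex uniformly at random, independently of the other windows, and call it a \emph{portal}. Obtain a multigraph $H'$ on $V(H)$ by replacing each edge $uw$, $u<w$, by the path from $u$ to $w$ that visits the portals strictly between them in increasing order. Let $\partial'$ be the cut function of $H'$.

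\begin{lemma}\label{lem:detour}
$\mathbb E[\cost_{H'}(\varphi)]\le(1+32/K)\la(H)$.
\end{lemma}

\begin{proof}
Write $\len(xy)=|\varphi(x)-\varphi(y)|$. For an edge $e=uw$, let $s_e=\max\{s(u),s(w)\}$. There are at most $2s_e$ vertices $v$ between $u$ and $w$. Each has $s(v)\ge s_e/2$ by~\eqref{eq:slow}, and so is a portal with probability at most $4/(Ks_e)$. Each is adjacent to an endpoint $x(e,v)$ of $e$.

By the triangle inequality, the path for $e$ is no longer than a walk that returns to $u$ after each portal. Its length therefore exceeds $\len(e)$ by at most
\[
\sum_{v}2\len(uv)\le\sum_v2\bigl(\len(e)+\len(x(e,v)\,v)\bigr),
\]
where $v$ ranges over the portals on the path. The first summands contribute at most $16\len(e)/K$ in expectation. For the second summands, fix an ordered pair $(x,v)$ of adjacent vertices. It occurs for at most $\deg_H(x)\le s(x)$ edges $e$, each time with probability at most $4/(Ks(x))$. So it contributes at most $8\len(xv)/K$. Each edge gives two ordered pairs.
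\end{proof}

\begin{lemma}\label{lem:portalcuts}
For every choice of portals the following hold.
\begin{enumerate}
\item[(a)] $\partial(X)\le\partial'(X)$ for all $X$, with equality for the sets of the chain.
\item[(b)] Let $B$ be a window of level $i+1$. If $X$ separates $k$ pairs of consecutive portals in $B$, then $\partial'(X)\ge k\,t(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X$ cuts an edge, it cuts some edge of its path. Let $U$ be selected, so that it contains no portal. An edge inside $U$ is not rerouted. The path of any other edge is increasing and has at most one vertex in $U$. Its vertices in $T_U$ thus form an initial segment of it, and so $T_U$ cuts the path exactly as often as it cuts the edge.

(b) Let $p<p'$ be consecutive portals in $B$ that are separated by $X$. Complementing $X$ if necessary, assume $p\in X$ and $p'\notin X$. Let $X'=\{1,\dots,p-1\}\cup(X\cap[p,p'])$. Then $\partial(X')\ge t(B)$. An edge $uw$ with $u<w$ that is cut by $X'$ has $u<p'$ and $w>p$. Its path contains a subpath from $\max\{u,p\}$ to $\min\{w,p'\}$, and $X$ separates the ends of this subpath. Hence $X$ cuts at least $t(B)$ edges of $H'$ inside $[p,p']$. For different pairs of consecutive portals these edges are distinct.
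\end{proof}

\subsection{Uncrossing}

Let $A_v=\{u:\varphi(u)\le\varphi(v)\}$, so that $\sum_v\partial'(A_v)=\cost_{H'}(\varphi)$.

Consider a cell $C=T_{U'}\setminus T_U$ between consecutive selected windows. Call it an \emph{inner cell} of a window $B$ of level $i+1$ if the window just before $U$ and the window just after $U'$ both exist and lie in $B$. Let $p$ and $p'$ be the portals of these two windows. The portals strictly between $p$ and $p'$ are exactly those in $C$.

We define an arrangement $\psi$ that respects the chain. An inner cell with $\varphi(p)>\varphi(p')$ is ordered by decreasing $\varphi$, and for its vertices we set $X_v=V(H)\setminus A_v$. Every other cell is ordered by increasing $\varphi$, and for its vertices we set $X_v=A_v$. With this choice, every vertex $v$ of an inner cell satisfies
\begin{equation}\label{eq:orient}
p'\in X_v\quad\Longrightarrow\quad p\in X_v .
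\end{equation}
Call $v$ \emph{good} if it lies in an inner cell $C$ of some $B$, and $A_v$ separates two portals of $B$ that are not in $C$.

\begin{lemma}\label{lem:uncross}
Let $v$ lie in the cell $C=T'\setminus T$. Then
\[
\partial\bigl(T\cup(X_v\cap C)\bigr)\le\partial'(A_v)+\partial(T)+\partial(T').
\]
If $v$ is good and $C$ is an inner cell of $B$, the right side can be decreased by $2t(B)$.
\end{lemma}

\begin{proof}
Write $X=X_v$, so that $\partial'(X)=\partial'(A_v)$. Apply submodularity to $X$ and $T$, and then to $X\cup T$ and $T'$. Since $T\subseteq T'$, this gives
\[
\partial'\bigl((X\cup T)\cap T'\bigr)\le\partial'(X)+\partial'(T)+\partial'(T')-\partial'(X\cap T)-\partial'(X\cup T').
\]
The set on the left is $T\cup(X\cap C)$, so Lemma~\ref{lem:portalcuts}(a) gives the first claim.

Let $v$ be good. By Lemma~\ref{lem:portalcuts}(b), it suffices to show that membership in $X\cap T$ and membership in $X\cup T'$ change at least twice in total along the portals of $B$. The set $X\cap T$ agrees with $X$ on the portals up to $p$ and misses $p'$. The set $X\cup T'$ contains $p$ and agrees with $X$ on the portals from $p'$ on. By~\eqref{eq:orient} there are three cases.
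\begin{itemize}
\item $p\in X$ and $p'\notin X$. Both sets separate $p$ from $p'$.
\item $p,p'\notin X$. Some portal $q\in B\setminus C$ lies in $X$. If $q<p$, then $X\cap T$ separates $q$ from $p'$, and $X\cup T'$ separates $p$ from $p'$. If $q>p'$, then $X\cup T'$ contains $p$ and $q$ but not $p'$, which gives two changes.
\item $p,p'\in X$. Some portal $q\in B\setminus C$ lies outside $X$. If $q>p'$, then $X\cup T'$ separates $p$ from $q$, and $X\cap T$ separates $p$ from $p'$. If $q<p$, then $X\cap T$ contains $p$ but neither $q$ nor $p'$, which gives two changes.\qedhere
\end{itemize}
\end{proof}

Say that a cell \emph{touches} a selected window $U$ if $T_U$ is one of the two sets that define it.

\begin{lemma}\label{lem:good}
Let $B$ be a window of level $i+1$. In the cells that touch a selected window of $B$, the expected number of vertices that are not good is $O(|B|/K)$.
\end{lemma}

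\begin{proof}
Let $w=|B|/K^2$. Every window of level $i$ in $B$, or in a neighboring window of level $i+1$, has between $w/8$ and $8w$ vertices. So each cell under consideration has $O(Kw)$ vertices.

Let $q^-$ and $q^+$ be the portals of $B$ with the smallest and the largest value of $\varphi$. A vertex $v$ in an inner cell of $B$ is good if its cell contains neither of them and $\varphi(q^-)<\varphi(v)<\varphi(q^+)$. At most four of the cells are not inner cells of $B$, and at most two contain $q^-$ or $q^+$. These cells and the $K$ selected windows of $B$ have $O(Kw)$ vertices in all.

List the vertices of the unselected windows of $B$ by increasing $\varphi$. Suppose that $m_W$ of the first $m$ lie in the window $W$. The $m$-th vertex precedes $q^-$ only if none of the first $m$ is a portal, which has probability
\[
\prod_W\Bigl(1-\frac{m_W}{|W|}\Bigr)\le e^{-m/(8w)}.
\]
So at most $8w$ of these vertices precede $q^-$ in expectation. Likewise at most $8w$ follow $q^+$.
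\end{proof}

\subsection{Averaging over the chains}

\begin{proof}[Proof of Proposition~\ref{prop:chain}(b)]
If a cell $C=T'\setminus T$ is ordered by increasing $\varphi$, the sets $T\cup(X_v\cap C)$ for $v\in C$ are exactly the prefixes of $\psi$ that end in $C$. If it is ordered by decreasing $\varphi$, the same holds except that $T$ appears in place of $T'$. We pay an extra $\partial(T')$ per cell for this.

For a selected window $U$, let $B(U)$ be the window of level $i+1$ that contains it. Let $n_U$ be two more than the number of vertices in the two cells that touch $U$, and let $g_U$ be the number of good vertices among them. We sum Lemma~\ref{lem:uncross} over all vertices and split each saving $2t(B)$ equally between the two windows that the cell touches. This gives
\begin{align*}
\cost_H(\psi)&\le\cost_{H'}(\varphi)+\sum_{U\text{ selected}}\bigl(n_U\,t(U)-g_U\,t(B(U))\bigr)\\
&=\cost_{H'}(\varphi)+\sum_{U\text{ selected}}(n_U-g_U)\,t(B(U))+\sum_{U\text{ selected}}n_U\bigl(t(U)-t(B(U))\bigr).
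\end{align*}
Take expectations over the portals. By Lemmas~\ref{lem:detour} and~\ref{lem:degree}, the first term is at most $\la(H)+32Z(H)/K$. Each $B$ has $K\le|B|/K$ selected windows, so by Lemma~\ref{lem:good} the second term is
\[
O(1/K)\sum_B|B|\,t(B)=O(\Phi_{i+1}/K)=O(Z(H)/K).
\]

The third term does not depend on the portals. Its summands are nonnegative, and $n_U=O(K|U|)$. Every window of level $i$ is selected for exactly one value of $r$, so the average of the third term over $r$ is $O(\Phi_i-\Phi_{i+1})$. By~\eqref{eq:phi}, its average over both $i$ and $r$ is $O(Z(H)/K)$. Hence some pair $(i,r)$ and some choice of portals give an arrangement $\psi$ of the required cost.
\end{proof}

\subsection{Proof of the structural theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $\Delta=0$, take the given order. Otherwise the constant function $s=\Delta$ is a scale function for $G$. Proposition~\ref{prop:chain} and Lemma~\ref{lem:degree} give a local arrangement of cost $(1+O(1/K))\la(G)$. Choose $K=\Theta(1/\eps)$; then $\Lambda=2^{O(\eps^{-1}\log(2/\eps))}$.
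\end{proof}

\section{The approximation scheme}\label{sec:scheme}

\subsection{Ordering one cell}

Let $C=T'\setminus T$ be a cell with $c$ vertices. The \emph{value} of an order of $C$ with prefixes $P_1,\dots,P_c$ is $\sum_k\partial(T\cup P_k)$. The cost of an arrangement that respects a chain is the sum of the values of its cells, so the cells can be optimized separately.

We use the weak regularity lemma of Frieze and Kannan in the deterministic form of Dellamonica, Kalyanasundaram, Martin, R\"odl, and Shapira. Write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

\begin{theorem}[\cite{FK99,DKMRS12}]\label{thm:fk}
Given $\delta\in(0,1/2)$ and a graph on $c$ vertices, one can compute deterministically, in time $2^{\delta^{-O(1)}}c^{O(1)}$, a partition of the vertices into at most $2^{\delta^{-O(1)}}$ parts $V_a$ and numbers $\rho_{ab}\in[0,1]$ such that all disjoint sets $X,Y$ satisfy
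\[
\Bigl|e(X,Y)-\sum_{a,b}\rho_{ab}\,|X\cap V_a|\,|Y\cap V_b|\Bigr|\le\delta c^2 .
\]
\end{theorem}

\begin{lemma}\label{lem:cell}
Let $D\ge1$ bound the degrees in $H$ of the vertices of $C$. An order of $C$ whose value exceeds the minimum by $O(\delta c^2(c+D))$ can be computed deterministically in time $2^{2^{\delta^{-O(1)}}}\cdot|V(H)|^{O(1)}$.
\end{lemma}

\begin{proof}
For $v\in C$, let $b_v$ be its number of neighbors outside $T'$ minus its number of neighbors in $T$. Then $|b_v|\le D$, and for every $P\subseteq C$,
\[
\partial(T\cup P)=\partial(T)+e(P,C\setminus P)+\sum_{v\in P}b_v .
\]
Apply Theorem~\ref{thm:fk} to $H[C]$. The \emph{type} of $v$ consists of its part and of $\lfloor b_v/(\delta D)\rfloor$. Let $q\le2^{\delta^{-O(1)}}$ be the number of types. If two subsets of $C$ contain equally many vertices of each type, their values of $\partial(T\cup\cdot)$ differ by at most $2\delta c^2+\delta Dc$.

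Fix an order within each type, and cut it into consecutive \emph{chunks} of $\lceil\delta c/q\rceil$ vertices, the last possibly smaller. There are at most $q/\delta+q$ chunks. The algorithm tries all ways to concatenate the chunks and returns the best.

For the analysis, take an optimal order of $C$ and permute the vertices of each type so that they appear in their fixed order. This adds at most $c(2\delta c^2+\delta Dc)$ to the value. Let $P_k$ be the resulting prefixes. Now concatenate the chunks in the order of their first vertices. The chunks that meet $P_k$ form a prefix $Q$ of the new order, and $P_k\subseteq Q$. At most one chunk of each type is only partly in $P_k$, so $|Q|\le k+\delta c$. The new prefix of size $k$ is also a subset of $Q$, and so differs from $P_k$ in at most $2\delta c$ vertices. Each of these changes the cut by at most $D$. Hence this step adds at most $2\delta c^2D$.
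\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isolated vertices can be placed last at no cost, so assume that there are none. The algorithm is as follows.
\begin{enumerate}
\item Compute an umbrella-free order, the function $s$ of Lemma~\ref{lem:scale}, and the graph $H$ of low vertices. By Lemma~\ref{lem:rank}, $s$ is a scale function for $H$.
\item Compute the $K^2$ chains of Proposition~\ref{prop:chain}.
\item For each chain, order every cell by Lemma~\ref{lem:cell} with $\delta=1/(J\Gamma)$. Let $\psi$ be the cheapest of the resulting arrangements of $H$.
\item Insert the hubs into $\psi$ by Proposition~\ref{prop:hubs}.
\end{enumerate}

Let $C$ be a nonempty cell and let $s_C=\min_Cs$. By Proposition~\ref{prop:chain}(a) and~\eqref{eq:slow}, we have $|C|\le\Lambda s_C$, and we may take $D=2s_C$. The error in $C$ is therefore $O(\delta\Lambda^2)\sum_{v\in C}s(v)^2$. By Lemma~\ref{lem:scale}(b), the errors along a chain sum to $O(\delta\Lambda^2\Gamma Z)=O(Z/K)$.

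Since $Z(H)\le Z$, Proposition~\ref{prop:chain}(b) now gives $\cost_H(\psi)\le\la(H)+O(Z/K)$. The arrangement $\psi$ is local by Proposition~\ref{prop:chain}(a). By Proposition~\ref{prop:hubs} and Lemma~\ref{lem:degree}, the output costs at most
\[
\la(G)+O(Z/K)\le\bigl(1+O(1/K)\bigr)\la(G).
\]
A suitable $K=\Theta(1/\eps)$ gives the ratio $1+\eps$.

Every step is efficient. We have $J=2^{O(K\log K)}$ and $1/\delta=2^{O(J)}$, and Lemma~\ref{lem:cell} adds two more exponentials. This gives the bound on $f$ stated in the introduction.
\end{proof}

\section{Hardness on split graphs}\label{sec:hard}

\subsection{The reduction}

Let $Q$ be a cubic graph with $q$ vertices; then $\la(Q)\ge|E(Q)|=3q/2$. Put $N=q^2$. The split graph $G$ has a clique on $V(Q)$ and, for each edge $uv$ of $Q$, a set of $N$ \emph{new} vertices adjacent to exactly $u$ and $v$. It has at most $2qN$ vertices.

\begin{lemma}\label{lem:complete}
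$\la(G)\le9N^2\la(Q)$.
\end{lemma}

\begin{proof}
Take an optimal arrangement of $Q$, and insert the new vertices of each edge in the gap after its earlier endpoint. Consecutive vertices of $Q$ are then at most $4N$ apart. An edge of length $\ell$ in $Q$ gives $2N$ edges of length at most $4N\ell$, for a total of at most $8N^2\la(Q)$. The clique costs at most $(q^2/2)\cdot2qN=qN^2\le N^2\la(Q)$.
\end{proof}

\begin{lemma}\label{lem:decode}
From an arrangement $\psi$ of $G$ of cost $M$, one can compute in polynomial time an arrangement of $Q$ of cost at most $3q+4M/N^2$.
\end{lemma}

\begin{proof}
For $u\in V(Q)$, let $\mu(u)$ be the mean distance in $\psi$ from $u$ to its $3N$ new neighbors. Then $3N\sum_u\mu(u)\le M$. For an edge $uv$ of $Q$, averaging the triangle inequality over its $N$ new vertices gives $|\psi(u)-\psi(v)|\le3\mu(u)+3\mu(v)$.

Let each $u$ choose a new neighbor $x_u$ uniformly and independently. Sort $V(Q)$ by $\psi(x_u)$, breaking ties in a fixed way. For an edge $uv$, let $\ell=|\psi(x_u)-\psi(x_v)|$, so that $\mathbb E[\ell]\le4\mu(u)+4\mu(v)$. A new vertex can be chosen by only two vertices of $Q$, each with probability $1/(3N)$. Given $x_u$ and $x_v$, the expected length of $uv$ is therefore at most
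\[
1+\frac{2(\ell+1)}{3N}\le2+\frac\ell N .
\]
Summing over the edges, the expected cost is at most $3q+12\sum_u\mu(u)/N\le3q+4M/N^2$. The cost is a sum of terms that each depend on at most three choices, so the method of conditional expectations finds such an arrangement deterministically.
\end{proof}

\subsection{Proof of the hardness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run the $\alpha$-approximation on $G$ and decode its output. By Lemmas~\ref{lem:complete} and~\ref{lem:decode}, the resulting arrangement of $Q$ costs at most $3q+36\alpha\la(Q)\le38\alpha\la(Q)$.
\end{proof}

\section*{AI methodology}
This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
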